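\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,dsfont,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\her}{M^{\rm h}}
\newcommand{\Ls}{L^{\rm sep}}
\newcommand{\id}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:} }%
{\hspace*{\fill}$\square$\par\medskip}

\begin{document}
\title{Classification of separable joint numerical ranges}
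\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The separable numerical range of $n$ hermitian matrices on
$\bC^m\otimes\bC^d$ is the set of their joint expectation values in separable
states. We prove that these ranges are exactly the non-empty compact convex
semialgebraic subsets of $\bR^n$. One qubit and one qudit suffice for every such
set in $\bR^3$. In general the first factor can be taken to be $\bC^m$ as soon as
the extreme points form a set of dimension at most $2m-2$, and this bound is sharp
for all $m$. If $m$ is unrestricted, a full-dimensional separable range and a joint
numerical range containing it in its interior can be prescribed together.
\end{abstract}
\maketitle

\section{Introduction}

Let $\her_d$ be the real vector space of hermitian $d$-by-$d$ matrices and let
$\id$ be an identity matrix. For a tuple $F=(F_1,\ldots,F_n)\in(\her_d)^n$ and a
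vector $y\in\bC^d$ we abbreviate
$\langle y,Fy\rangle:=(\langle y,F_1y\rangle,\ldots,\langle y,F_ny\rangle)$.
The {\em joint numerical range} of $F$ and its convex hull are
\[
W(F):=\{\langle y,Fy\rangle\mid \|y\|=1\},\qquad L(F):=\conv W(F).
\]
If the matrices act on a tensor product $\bC^m\otimes\bC^d$, then the
{\em product numerical range} and the {\em separable numerical range} of $F$ are
\[
W^\otimes(F):=\{\langle x\otimes y,F(x\otimes y)\rangle\mid \|x\|=\|y\|=1\},
\qquad \Ls(F):=\conv W^\otimes(F).
\]
The case $m=1$ gives back $W(F)$ and $L(F)$.

The possible shapes of $L(F)$ are known for $n=2$: up to translation they are the
polars of rigidly convex sets \cite{HV,Henrion,HS}. For $n=3$ the configurations of
flat faces were classified by Szyma\'nski, Weis, and \.Zyczkowski \cite{SWZ} for
$d=3$, and the case $d=4$ is studied in \cite{Pikul}. In every dimension the polar
of $L(F)$ is a spectrahedron, so a description of all shapes is tied to the
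generalized Lax conjecture. That conjecture holds for strictly hyperbolic
polynomials \cite{KN}, while a counterexample is given in \cite{OpenAI}. Projections
of spectrahedra form a larger class. It contains the convex hulls of compact
semialgebraic curves \cite{SchCurves} but not all convex semialgebraic sets
\cite{SchShadows}.

Much less is known about $\Ls(F)$. Product numerical ranges were investigated in
\cite{Gawron,Puchala}. Their convex hulls serve to detect entanglement
\cite{Simnacher} and to describe marginals of many-body systems \cite{Chen}. For
three matrices on two qubits, their relation to the faces of $L(F)$ is analyzed in
\cite{Pikul}. The question behind these works is the one behind \cite{SWZ}: which
convex sets are projections of a given set of quantum states? We answer it for
separable states, with $d$ left free.

\begin{thm}\label{thm:main}
Let $m,n\in\bN$ and $n\leq 2m-1$. A non-empty set $K\subset\bR^n$ equals $\Ls(F)$
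for some $d$ and some hermitian $n$-tuple $F$ on $\bC^m\otimes\bC^d$ if and only if
$K$ is compact, convex, and semialgebraic. In that case $F$ can be chosen with
$W^\otimes(F)=K$.
\end{thm}

For $n=3$ one can take $m=2$. So a single qubit, not entangled with the rest of the
system, removes all restrictions on the shape other than the obvious ones. The
relevant quantity is in fact the dimension of the semialgebraic set $\ext K$ of
extreme points of $K$.

\begin{thm}\label{thm:sharp}
Let $K\subset\bR^n$ be non-empty, compact, convex, and semialgebraic. If
$\dim\ext K\leq 2m-2$, then $K=\Ls(F)$ for some $d$ and some $F$ on
$\bC^m\otimes\bC^d$. For every $k\in\bN$ there is such a set $K\subset\bR^{3k}$ with
$\dim\ext K=k$ which has no representation of this form with $2m-2<k$.
\end{thm}

\begin{pf}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
The set $W^\otimes(F)$ is a polynomial image of a product of spheres. By the theorems
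of Carath\'eodory and Tarski--Seidenberg its convex hull is compact and
semialgebraic.

Conversely, let $K$ be given. If $m=1$ or if $K$ is a point, then $K$ is a polytope
(of dimension at most one in Theorem~\ref{thm:main}) and diagonal matrices will do.
Otherwise we pass to the affine hull of $K$ and assume that $0$ is an interior point.
This is allowed because an affine map of $\bR^n$ is implemented by taking real linear
combinations of $\id,F_1,\ldots,F_n$. Let $S$ be the closure of $\ext K$.
Theorem~\ref{thm:sphere} provides tuples $A(p)$, depending affinely on a point $p$ of
the $(2m-2)$-sphere, such that $L(A(p))\subset K$ for all $p$ and such that every
point of $S$ lies in some $W(A(p))$. Lemma~\ref{lem:bloch} turns them into a tuple $F$
with $S\subset W^\otimes(F)\subset K$. Hence $\Ls(F)=K$.

For Theorem~\ref{thm:main} we take for $S$ the boundary of $K$, whose dimension is at
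most $n-1\leq2m-2$, and we append a zero block to $A(p)$. Then $W^\otimes(F)$ contains
the segment from $0$ to each point of $S$, so $W^\otimes(F)=K$. The lower bound in
Theorem~\ref{thm:sharp} is proved in Example~\ref{exa:cubic}.
\end{pf}

For the detection of entanglement one compares $\Ls(F)$ with $L(F)$. In
Section~\ref{sec:class} we show that the two sets are independent of each other as
long as their boundaries do not touch.

\begin{thm}\label{thm:pairs}
Let $G$ be a hermitian $n$-tuple and let $K\subset\bR^n$ be a compact convex
semialgebraic set with interior points which lies in the interior of $L(G)$. Then
there are $m,d$ and a tuple $F$ on $\bC^m\otimes\bC^d$ with $\Ls(F)=K$ and
$L(F)=L(G)$.
\end{thm}

\begin{rem}[The method]
A patch of $\ext K$ is parametrized by algebraic functions of $t\in\bR^l$. We arrange
that {\em all} their branches are real and stay in $K$ for small $t$. The branches are
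then joint eigenvalues of non-symmetric matrices which are affine in $t$
(Section~\ref{sec:fibers}). The main step makes these matrices symmetric, keeps them
affine, and keeps the whole joint numerical range inside $K$. This succeeds when $t$
is a small linear function on a sphere, the size of the matrices being independent of
how small (Sections~\ref{sec:pencils} and~\ref{sec:class}).

The real branches come from Scheiderer's results on totally real divisors
\cite{SchSOS}. Making multiplication operators self-adjoint by a trace form is
classical; see \cite{Hanselka,KS} for its use in determinantal representations.
\end{rem}

\begin{rem}[Related results and limits]
No linear constraint is imposed on the state in our theorems. With constraints, general
quadratic conditions can be encoded in cones of this kind, as in Burer's completely
positive reformulations \cite{Burer}. Without them, {\em every} product state has to be
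mapped into $K$. A similar difficulty arises for polynomial images of a ball \cite{FU},
where the degree of the map is free.

We give no bound on $d$, and we do not classify the ranges $L(F)$. The least $m$ which
serves all compact convex semialgebraic subsets of $\bR^n$ is two for $n=2,3$. For
$n\geq4$ we only show that it lies between $\frac12\lfloor n/3\rfloor+1$ and
$\lceil (n+1)/2\rceil$.
\end{rem}

\section{Quantum states}\label{sec:states}

A {\em state} is a positive semi-definite matrix $\rho$ of trace one, and $L(F)$ is the
image of all states under $\rho\mapsto(\tr\rho F_i)_{i=1}^n$. A state on
$\bC^m\otimes\bC^d$ is {\em separable} if it is a convex combination of projections onto
product vectors. The image of the separable states is $\Ls(F)$.

For a unit vector $x\in\bC^m$ define $F[x]\in(\her_d)^n$ by
$\langle y,F[x]y\rangle=\langle x\otimes y,F(x\otimes y)\rangle$. Then
\begin{equation}\label{eq:union}\textstyle
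W^\otimes(F)=\bigcup_xW(F[x]),\qquad \Ls(F)=\conv\bigcup_xL(F[x]).
\end{equation}
Let $\bS^k\subset\bR^{k+1}$ be the unit sphere. A {\em pencil over $\bS^k$} is a map
\[
A(p)=A^{(0)}+p_1A^{(1)}+\cdots+p_{k+1}A^{(k+1)},\qquad A^{(j)}\in(\her_d)^n.
\]

\begin{lem}\label{lem:bloch}
Let $m\geq2$ and let $A$ be a pencil over $\bS^{2m-2}$. There is a tuple $F$ on
$\bC^m\otimes\bC^d$ with $\{F[x]\mid\|x\|=1\}=\{A(p)\mid p\in\bS^{2m-2}\}$.
\end{lem}
\begin{pf}
Write $x=(x_0,x')\in\bC\times\bC^{m-1}$. The map
$x\mapsto(2\overline{x_0}x',\,|x_0|^2-\|x'\|^2)$ sends the unit sphere of $\bC^m$ onto
the unit sphere of $\bC^{m-1}\times\bR\cong\bR^{2m-1}$. Its real coordinates are
hermitian forms $\langle x,\gamma_jx\rangle$. Put
\begin{equation}\label{eq:F}\textstyle
F:=\id\otimes A^{(0)}+\sum_j\gamma_j\otimes A^{(j)}.
\end{equation}
Then $F[x]=A(p)$ with $p_j=\langle x,\gamma_jx\rangle$.
\end{pf}

We will use the completeness of the symmetric extension criterion \cite{DPS}. Combined
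with compactness it reads as follows.

\begin{lem}[\cite{DPS}]\label{lem:DPS}
Let $a,b\in\bN$ and $\eta>0$. If $N$ is large enough, then every state on
$\bC^a\otimes(\bC^b)^{\otimes N}$ which is invariant under permutations of the last $N$
factors has a marginal on $\bC^a\otimes\bC^b$ within distance $\eta$ of a separable state.
\end{lem}

\begin{rem}[Many-body systems]
Three-dimensional projections of two-party marginals are used to study phase transitions
\cite{Zauner,Chen}. Two standard mean-field limits produce all possible shapes.

First, couple $N$ qubits to one central qudit, and let $F^{(N)}$ be the average of a triple
$F$ on $\bC^2\otimes\bC^d$ over the $N$ pairs. By Lemma~\ref{lem:DPS} the sets $L(F^{(N)})$
converge to $\Ls(F)$. So the limits are exactly the non-empty compact convex semialgebraic
subsets of $\bR^3$.

Second, the two-particle marginals of infinitely many bosons are the mixtures of the states
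$\psi\otimes\psi$ \cite{HM}. Let $0\in K=\Ls(F)$ and $\psi=(x,y)\in\bC^m\oplus\bC^d$. The
function $4\langle x\otimes y,F(x\otimes y)\rangle$ is the expectation value of two-particle
observables in $\psi\otimes\psi$. Since $4\|x\|^2\|y\|^2\leq1$, with equality attained, the
convex hull of its values is $K$.
\end{rem}

\begin{rem}[Positive maps and matrix inequalities]
Let $C\subset\bR^n$ be closed, convex, and semialgebraic, with $0$ in its interior and
$n\geq2$. Theorem~\ref{thm:sphere}, applied to the polar of $C$, gives a pencil with
\[\textstyle
C=\{u\in\bR^n\mid \id-\sum_iu_iA_i(p)\succeq0\ \text{ for all }p\in\bS^{n-1}\}.
\]
Thus $C$ is the feasible set of one linear matrix inequality with ellipsoidal uncertainty
in the sense of \cite{BN}, without auxiliary variables.

Similarly, the matrices with non-negative expectation value in all separable states
correspond to the positive maps $M_m\to M_d$ between full matrix algebras \cite{Jam}. We
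may apply Theorem~\ref{thm:main} to a base of the dual cone. It follows that every closed
pointed convex semialgebraic cone with interior points in $\bR^{2m}$ is a linear section of
the cone of positive maps $M_m\to M_d$, for some $d$.
\end{rem}

\section{Real fibers}\label{sec:fibers}

This section represents a patch of a semialgebraic set by joint eigenvalues of matrices
which are not yet symmetric. We refer to \cite{BCR} for semialgebraic sets and to
\cite{Hartshorne} for the theorems of Bertini and Serre.

By a {\em parametrization} we mean a smooth, projective, geometrically irreducible variety
$X$ over $\bR$ together with a morphism $\varphi=(\varphi_0:\cdots:\varphi_n):X\to\bP^n$
such that $\varphi_0$ has no zero on $X(\bR)$. We write $f_i:=\varphi_i/\varphi_0$ and
$f:=(f_1,\ldots,f_n):X(\bR)\to\bR^n$.

\begin{lem}\label{lem:param}
Every compact semialgebraic set $S\subset\bR^n$ is a finite union of images $f(X(\bR))$ of
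parametrizations with $\dim X\leq\dim S$.
\end{lem}
\begin{pf}
By the finiteness theorem \cite[Theorem 2.7.2]{BCR} we may assume
$S=\{g_1\geq0,\ldots,g_s\geq0\}$. Then $S$ is a finite-to-one projection of the compact real
algebraic set $\{(x,y)\mid y_j^2=g_j(x)\text{ for all }j\}$. It suffices to treat the
projection of an arbitrary compact real algebraic set $R\subset\bR^n\times\bR^s$, and we do
so by induction on $\dim R$.

Let $Y$ be an irreducible component of the Zariski closure of $R$ in $\bP^n\times\bP^s$. Its
real points are Zariski dense, so $Y$ is geometrically irreducible, and $\dim Y\leq\dim R$.
Let $X\to Y$ be a projective resolution over $\bR$ which is an isomorphism over the smooth
locus \cite{Hironaka}. As $X$ is smooth, the real points of any non-empty Zariski open subset
are dense in $X(\bR)$. A dense subset of $X(\bR)$ is therefore mapped into $R$, and since $R$
is compact all of $X(\bR)$ is. So $X\to\bP^n$ is a parametrization. The points of $R$ missed
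by these resolutions lie in the singular loci of the components. The points of $R$ in these
loci form a compact real algebraic set of smaller dimension.
\end{pf}

The next lemma is a special case of results in \cite[Section 2]{SchSOS}. We include the short
proof.

\begin{lem}\label{lem:divisor}
Let $C$ be a smooth, projective, geometrically irreducible real curve, let $x\in C(\bR)$, and
let $H$ be a real divisor of degree $\delta>0$. For infinitely many $c\in\bN$ the divisor $cH$
is linearly equivalent to a sum of distinct real points, one of which is $x$.
\end{lem}
\begin{pf}
Let $g$ be the genus and let $T$ be the identity component of the group of real points of the
Jacobian. It is a compact torus of dimension $g$ and has finite index. Let $\Gamma$ be the
component of $C(\bR)$ through $x$, and put $a(z):=[z-x]\in T$ for $z\in\Gamma$. Call a
$g$-tuple in $\Gamma\setminus\{x\}$ regular if the map $\Gamma^g\to T$, $z\mapsto\sum a(z_j)$,
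has an invertible differential there. The points of a regular tuple are distinct. Regular
tuples exist because no non-zero holomorphic differential vanishes on an arc. Their images form
a non-empty open set $\Omega\subset T$. Since $T$ is compact and connected, there is $\mu\geq1$
such that every element of $T$ is a sum of $\mu$ elements of $\Omega$.

Let $c$ be a multiple of the index of $T$ with $c\delta-1\geq\mu g$. The class of
$c(H-\delta x)$ lies in $T$. So it equals $a(z_1)+\cdots+a(z_{c\delta-1})$ for points
$z_j\in\Gamma\setminus\{x\}$ such that $(z_1,\ldots,z_g)$ is regular. This means
$cH\sim x+\sum z_j$.

Suppose that $z_i=z_j$ with $i<j$. Then $j>g$. Move $z_j$ slightly and adjust $z_1,\ldots,z_g$
so that the class is unchanged. If $i>g$, then $z_i$ stays fixed. If $i\leq g$, then to first
order $z_i$ moves in the direction opposite to $z_j$. In both cases the two points separate, and
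a small move creates no new coincidence. Finitely many such moves finish the proof.
\end{pf}

\begin{lem}\label{lem:fiber}
Let $(X,\varphi)$ be a parametrization of dimension $l\geq1$ and let $x\in X(\bR)$. There are a
projective embedding of $X$, real forms $s_1,\ldots,s_l$ of positive degrees $d_1,\ldots,d_l$,
and real linear forms $h,h_1,\ldots,h_n$ with the following properties.
\begin{enumerate}
\item The subscheme $Z$ of $X$ defined by $s_1,\ldots,s_l$ is finite and reduced, all its points
are real, and $x\in Z$.
\item The form $h$ has no zero on $Z$, and $f_i=h_i/h$ for all $i$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $\mathcal L$ be a very ample line bundle on $X$. Then $\varphi^*\cO(1)\otimes\mathcal L$ is
very ample, and we embed $X$ by its complete linear system. By Bertini's theorem, general real
linear forms $s_1,\ldots,s_{l-1}$ vanishing at $x$ cut out a smooth curve $C$ on $X$. (It is smooth
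at $x$ because the hyperplanes are transversal there.) The curve is geometrically connected, as it
arises from successive hyperplane sections of smooth varieties of dimension at least two.
Lemma~\ref{lem:divisor} gives, for arbitrarily large $c$, a real section of $\cO_C(c)$ whose zeros
are simple and real and include $x$. For large $c$ this section is the restriction of a real form
$s_l$. This proves (1).

Choose a real section $h'$ of $\mathcal L$ without zeros on $Z$, and put $h:=\varphi_0h'$ and
$h_i:=\varphi_ih'$. Since $Z$ consists of real points, $\varphi_0$ has no zero on $Z$.
\end{pf}

\begin{lem}\label{lem:matrices}
Let $(X,\varphi)$ be a parametrization of dimension $l\geq1$ and let $x\in X(\bR)$. There are
integers $1\leq r\leq D$, a neighborhood $U$ of $0\in\bR^l$, continuous maps
\[
z_\sigma:U\to X(\bR),\qquad e_\sigma:U\to\bR^D,\qquad \sigma=1,\ldots,r,
\]
and real $D$-by-$D$ matrix polynomials $Q,B_i,\Lambda_i$ on $\bR^l$, $i=1,\ldots,n$, with the
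following properties.
\begin{enumerate}
\item The map $z_1$ sends neighborhoods of $0$ onto neighborhoods of $x$.
\item The matrices $Q$ and $B_i$ are symmetric, and $\Lambda_i$ has degree at most one.
\item For all $t\in U$ and all $i,\sigma$ we have
\[
\Lambda_i(t)e_\sigma(t)=f_i(z_\sigma(t))\,e_\sigma(t),\qquad
B_i(t)e_\sigma(t)=f_i(z_\sigma(t))\,Q(t)e_\sigma(t).
\]
\item The vector $e_\sigma(0)$ is the $\sigma$-th standard basis vector, $Q(0)=\id$, and
\[
\Lambda_i(0)=B_i(0)=\Delta_i:=\diag\big(f_i(z_1(0)),\ldots,f_i(z_r(0)),0,\ldots,0\big).
\]
\end{enumerate}
\end{lem}
\begin{pf}
We use Lemma~\ref{lem:fiber} and put $t_j:=s_j/h^{d_j}$. Since $Z$ is reduced, $t_1,\ldots,t_l$ are
local coordinates at each of the $r$ points of $Z$. Since $X(\bC)$ is compact, for small $t\in\bC^l$
all solutions of $s_j=t_jh^{d_j}$, $j=1,\ldots,l$, are close to $Z$. So there are exactly $r$
solutions $z_1(t),\ldots,z_r(t)$. They are holomorphic in $t$ and real for real $t$. We number them
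so that $z_1(0)=x$, which gives (1).

{\em The matrices $\Lambda_i$.} The sheaf maps on $X$
\[
\cO(\nu)\oplus\bigoplus_j\cO(\nu+1-d_j)\to\cO(\nu+1),\qquad
\bigoplus_j\cO(\nu-d_j)\to\mathcal I_Z(\nu),\qquad
\cO(\nu)\to\cO_Z(\nu),
\]
given by $(h,s_1,\ldots,s_l)$, by $(s_1,\ldots,s_l)$, and by restriction, are surjective. For the
first one this holds because $h,s_1,\ldots,s_l$ have no common zero. By Serre's vanishing theorem we
can fix $\nu$ so large that all three are surjective on global sections. Consider the real vector
space of rational functions $E:=h^{-\nu}H^0(X,\cO(\nu))$. It contains $h^{-\nu'}H^0(X,\cO(\nu'))$
for $\nu'\leq\nu$. The three surjections, together with $f_i=h_i/h$, show:
\begin{itemize}
\item $f_iE\subset E+\sum_jt_jE$;
\item every element of $E$ which vanishes on $Z$ lies in $\sum_jt_jE$;
\item $E$ has a basis $b_1,\ldots,b_D$ with $b_\alpha(z_\sigma(0))=\delta_{\alpha\sigma}$.
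\end{itemize}
The function $f_ib_\alpha-(\Delta_i)_{\alpha\alpha}b_\alpha$ lies in $E+\sum_jt_jE$ and vanishes on
$Z$. Hence it lies in $\sum_jt_jE$. For the column $b=(b_\alpha)$ this says that
$f_ib=\Lambda_i(t)b$, where $\Lambda_i$ has degree at most one and $\Lambda_i(0)=\Delta_i$. We put
$e_\sigma(t):=b(z_\sigma(t))$.

{\em The matrices $Q$ and $B_i$.} The entries of
\[\textstyle
\Gamma_0(t):=\sum_\sigma e_\sigma(t)e_\sigma(t)^T,\qquad
\Gamma_i(t):=\sum_\sigma f_i(z_\sigma(t))\,e_\sigma(t)e_\sigma(t)^T
\]
are sums over the whole fiber. They are therefore traces for the finite field extension
$\bR(X)/\bR(t_1,\ldots,t_l)$, and so they are rational functions of $t$. Being holomorphic near $0$,
they are regular at $0$.

Let $R(t)$ be the square matrix whose columns are $e_1(t),\ldots,e_r(t)$ followed by the last $D-r$
standard basis vectors. Then $R(0)=\id$, and $RR^T-\Gamma_0$ is constant. So $Q':=(RR^T)^{-1}$ and
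$B_i':=Q'\Gamma_iQ'$ are symmetric, rational, and regular at $0$, with $Q'(0)=\id$ and
$B_i'(0)=\Delta_i$. From $R^TQ'R=\id$ we get $e_\sigma^TQ'e_\tau=\delta_{\sigma\tau}$, and hence
$B_i'e_\tau=f_i(z_\tau)Q'e_\tau$. Multiplying $Q'$ and the $B_i'$ by a common denominator with value
one at $0$ gives $Q$ and $B_i$.
\end{pf}

\section{Symmetric pencils}\label{sec:pencils}

In Lemma~\ref{lem:matrices} the matrices $\Lambda_i$ are affine but not symmetric, and the matrices
$B_i$ are symmetric but not affine. This section provides a space on which both properties can be had
at once.

Fix $k,N,D\geq1$. Let $V$ be the space of symmetric tensors in $(\bR^{k+2})^{\otimes N}$. For
$p\in\bR^{k+1}$ put
\[
u(p):=\tfrac1{\sqrt2}(1,p)\in\bR^{k+2},\qquad v(p):=u(p)^{\otimes N}\in V.
\]
These are unit vectors if $p\in\bS^k$. Let $\cH:=V\otimes\bR^D$ and
\[
J(p):\bR^D\to\cH,\qquad e\mapsto v(p)\otimes e.
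\]
Up to scaling, the coordinates of $v(p)$ are the monomials of degree at most $N$. So
\begin{equation}\label{eq:kernel}
O\mapsto O(a,b):=J(a)^TO\,J(b)
\end{equation}
is a linear bijection from the operators on $\cH$ to the $D$-by-$D$ matrix polynomials of degree at most
$N$ in $a$ and at most $N$ in $b$. The operator $O$ is symmetric if and only if $O(a,b)=O(b,a)^T$.

Define
\begin{equation}\label{eq:Pi}
P(p):=\frac12\begin{pmatrix}1&p^T\\p&\id\end{pmatrix},\qquad
\Pi(p):=\frac1N\sum_{j=1}^N\id^{\otimes(j-1)}\otimes P(p)\otimes\id^{\otimes(N-j)}\Big|_V.
\end{equation}
Both matrices are symmetric and affine in $p$.

\begin{lem}\label{lem:gap}
For $p\in\bS^k$ we have $\Pi(p)v(p)=v(p)$. On the orthogonal complement of $v(p)$ the eigenvalues of
$\Pi(p)$ lie in $[0,1-\frac1{2N}]$.
\end{lem}
\begin{pf}
The eigenvalues of $P(p)$ are $1,\frac12,0$, and the eigenspace of $1$ is spanned by $u(p)$. The average
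in \eqref{eq:Pi} is diagonal in the tensor basis formed from eigenvectors of $P(p)$.
\end{pf}

\begin{lem}[Symmetric extension]\label{lem:extension}
Let $\alpha(p):\bR^D\to\cH$ be linear maps depending polynomially on $p\in\bR^{k+1}$, with degree at most
$N+1$. Assume that $J(p)^T\alpha(p)$ is symmetric for all $p\in\bS^k$. Then there are symmetric operators
$O_p$ on $\cH$, affine in $p$, with
\[
O_pJ(p)=\alpha(p),\qquad p\in\bS^k.
\]
The coefficients of $O_p$ can be chosen to depend linearly on $\alpha$.
\end{lem}
\begin{pf}
The matrix polynomial $\beta(a,p):=J(a)^T\alpha(p)$ has degree at most $N$ in $a$ and at most $N+1$ in $p$.
In the notation of \eqref{eq:kernel} we have to achieve $O_p(a,p)=\beta(a,p)$ for $p\in\bS^k$.

The antisymmetric part of $\beta(p,p)$ vanishes on the sphere, so it equals $(\|p\|^2-1)c(p)$ with
$\deg c\leq2N-1$. Splitting monomials, we write $c(p)=c'(p,p)$, where $c'(a,p)$ has degree at most $N$ in
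$a$ and at most $N-1$ in $p$. Subtracting $(\|p\|^2-1)c'(a,p)$ from $\beta$ changes neither the degree
bounds nor the values for $p\in\bS^k$. So we may assume that $\beta(p,p)$ is symmetric for all
$p\in\bR^{k+1}$.

Splitting monomials again, we find $O'_p(a,b)$, affine in $p$ and of degree at most $N$ in $a$ and in $b$,
with $O'_p(a,p)=\beta(a,p)$. Consider
\[
\delta(p,b):=\beta(b,p)^T-O'_p(p,b).
\]
It has degree at most $N+1$ in $p$ and at most $N$ in $b$, and it vanishes for $b=p$. After homogenizing
with variables $p_0,b_0$, its entries are forms of bidegree $(N+1,N)$ which vanish on the diagonal of
$\bP^{k+1}\times\bP^{k+1}$. The ideal of the diagonal is generated by the minors $p_ib_j-p_jb_i$. Setting
$p_0=b_0=1$ again, we obtain
\[
\delta(p,b)=\sum_{0\leq i<j\leq k+1}(p_ib_j-p_jb_i)\,\delta_{ij}(p,b),
\]
where $\delta_{ij}$ has degree at most $N$ in $p$ and at most $N-1$ in $b$. Put
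\[
O''_p(a,b):=O'_p(a,b)+\sum_{i<j}(p_ib_j-p_jb_i)\,\delta_{ij}(a,b).
\]
This is affine in $p$ and of degree at most $N$ in $a$ and in $b$. The added sum vanishes for $b=p$ and
equals $\delta(p,b)$ for $a=p$. Therefore
\[
O''_p(a,p)=\beta(a,p),\qquad O''_p(p,a)^T=\beta(a,p).
\]
So $O_p(a,b):=\frac12(O''_p(a,b)+O''_p(b,a)^T)$ is a symmetric solution. The admissible maps $\alpha$ form a
finite-dimensional vector space, and choosing solutions for a basis gives the last assertion.
\end{pf}

\section{Arguments for the classification}\label{sec:class}

We now realize the patches of Section~\ref{sec:fibers} by pencils over a sphere. A point $\lambda\in\bR^n$ is
a {\em joint eigenvalue} of a tuple $A$ if $A_iy=\lambda_iy$ holds for all $i$ and some $y\neq0$. Joint
eigenvalues belong to $W(A)$. For a direct sum we have $L(A\oplus A')=\conv(L(A)\cup L(A'))$.

\begin{lem}\label{lem:local}
Let $K\subset\bR^n$ be compact and convex, with $0$ in its interior. Let $(X,\varphi)$ be a parametrization of
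dimension $l$, where $1\leq l\leq k$, such that $f(X(\bR))\subset K$. Let $x\in X(\bR)$. Then there is a pencil
$A$ of real symmetric matrices over $\bS^k$ such that
\begin{enumerate}
\item $L(A(p))\subset K$ for all $p\in\bS^k$;
\item for every $z$ in a neighborhood of $x$ in $X(\bR)$, the point $f(z)$ is a joint eigenvalue of $A(p)$ for
some $p\in\bS^k$.
\end{enumerate}
For every sufficiently large $N$, the coefficients of $A_i$ can be chosen arbitrarily close to those of
$\Pi\otimes\Delta_i$, in the notation of \eqref{eq:Pi} and Lemma~\ref{lem:matrices}.
\end{lem}
\begin{pf}
Take the data of Lemma~\ref{lem:matrices}. Fix any $N\geq1$ with $\deg Q\leq2N$ and
$\deg(B_i-Q\Lambda_i)\leq N+1$ for all $i$. For small $\eps\geq0$ we substitute
\[
t=\eps\,(p_1,\ldots,p_l).
\]
The space $\cH$ does not depend on $\eps$.

{\em The inner product.} By \eqref{eq:kernel}, every symmetric matrix polynomial in $p$ of degree at most $2N$
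has the form $J(p)^TO\,J(p)$ for a symmetric operator $O$, which we can choose linearly. Apply this to
$Q(t)-\id$ and add $\id$ to the resulting operator. Since $J(p)^TJ(p)=\id$ on the sphere, we obtain symmetric
operators $T_\eps$ on $\cH$, independent of $p$, with
\begin{equation}\label{eq:T}
J(p)^TT_\eps J(p)=Q(t)\quad\text{for }p\in\bS^k,\qquad \lim_{\eps\to0}T_\eps=T_0=\id.
\end{equation}

{\em The pencil.} Let $w:=(\sqrt2,0,\ldots,0)^{\otimes N}\in V$ and $J_0e:=w\otimes e$. Then $J(p)^TJ_0=\id$ for
all $p$. Put
\[
\alpha_{i,\eps}(p):=T_\eps J(p)\Lambda_i(t)+J_0\big(B_i(t)-Q(t)\Lambda_i(t)\big).
\]
Because $\Lambda_i$ is affine, $\alpha_{i,\eps}$ has degree at most $N+1$ in $p$. By \eqref{eq:T} we have
$J(p)^T\alpha_{i,\eps}(p)=B_i(t)$ on the sphere, and this matrix is symmetric. As $\eps\to0$, the coefficients of
$\alpha_{i,\eps}$ converge to those of $\alpha_{i,0}(p)=J(p)\Delta_i$. By Lemma~\ref{lem:gap},
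\[
(\Pi(p)\otimes\Delta_i)J(p)=\alpha_{i,0}(p),\qquad p\in\bS^k.
\]
We apply Lemma~\ref{lem:extension} to $\alpha_{i,\eps}-\alpha_{i,0}$ and add $\Pi(p)\otimes\Delta_i$ to the
result. This gives symmetric operators $O_{i,\eps}(p)$, affine in $p$, with
\[
O_{i,\eps}(p)J(p)=\alpha_{i,\eps}(p)\quad\text{for }p\in\bS^k,\qquad
\lim_{\eps\to0}O_{i,\eps}=\Pi\otimes\Delta_i.
\]
For small $\eps$ the operator $T_\eps$ is positive definite. We define a pencil $A_\eps$ by
\[
A_{i,\eps}(p):=T_\eps^{-1/2}\,O_{i,\eps}(p)\,T_\eps^{-1/2}.
\]
Its coefficients also converge to those of $\Pi\otimes\Delta_i$.

{\em The eigenvectors.} Lemma~\ref{lem:matrices}(3) gives $(B_i-Q\Lambda_i)e_\sigma=0$. So for $p\in\bS^k$,
\[
O_{i,\eps}(p)J(p)e_\sigma(t)=f_i(z_\sigma(t))\,T_\eps J(p)e_\sigma(t).
\]
Hence $y_\sigma:=T_\eps^{1/2}J(p)e_\sigma(t)$ is a joint eigenvector of $A_\eps(p)$ with joint eigenvalue
$f(z_\sigma(t))\in K$. As $p$ runs through $\bS^k$, the point $t$ covers the ball of radius $\eps$ in $\bR^l$,
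because $l\leq k$. With Lemma~\ref{lem:matrices}(1) this proves (2) for all small $\eps>0$.

{\em The range.} We complexify $\cH$. Let $\cH_\eps(p)$ be the span of $y_1,\ldots,y_r$. This space and its
orthogonal complement are invariant under the hermitian matrices $A_{i,\eps}(p)$. On $\cH_\eps(p)$ these matrices
commute and their joint eigenvalues lie in $K$. So the joint numerical range of this block lies in $K$.

It remains to treat the complement. As $\eps\to0$, the vectors $y_\sigma$ converge to the orthonormal vectors
$v(p)\otimes e_\sigma(0)$, uniformly in $p\in\bS^k$. So the orthogonal projections onto $\cH_\eps(p)^\perp$ converge
uniformly to those onto $\cH_0(p)^\perp$. On $\cH_0(p)^\perp$ the matrices $\Pi(p)\otimes\Delta_i$ commute. By
Lemma~\ref{lem:gap}, each of their joint eigenvalues there is zero or has the form $\lambda f(z_\sigma(0))$ with
$0\leq\lambda\leq1-\frac1{2N}$. The joint numerical range of this block thus lies in $(1-\frac1{2N})K$, which is a
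compact subset of the interior of $K$. By uniform convergence, the joint numerical range of $A_\eps(p)$ on
$\cH_\eps(p)^\perp$ lies in $K$ for all $p\in\bS^k$ once $\eps$ is small. This proves (1).
\end{pf}

\begin{thm}\label{thm:sphere}
Let $k\geq1$, let $K\subset\bR^n$ be compact and convex, and let $S\subset K$ be a non-empty compact semialgebraic
set with $\dim S\leq k$. There is a pencil $A$ of real symmetric matrices over $\bS^k$ such that $L(A(p))\subset K$
for all $p\in\bS^k$ and such that every point of $S$ is a joint eigenvalue of some $A(p)$, $p\in\bS^k$. In particular,
if $K$ is semialgebraic and $\dim\ext K\leq k$, then there is a pencil with
\[\textstyle
K=\conv\bigcup_{p\in\bS^k}L(A(p)).
\]
\end{thm}
\begin{pf}
We may assume that $K$ is not a point and, after passing to its affine hull, that $0$ is an interior point. Cover $S$
by the parametrizations of Lemma~\ref{lem:param}. One of dimension zero is realized by a constant $1$-by-$1$ pencil.
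For each of the others, $X(\bR)$ is compact, so finitely many of the neighborhoods in Lemma~\ref{lem:local} cover it.
The direct sum of all these pencils has the required properties. For the last assertion let $S$ be the closure of
$\ext K$.
\end{pf}

To prescribe the range of the entangled states as well, we first keep it close to $K$ and then enlarge it by a block
which separable states barely see.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:pairs}]
Assume that $0$ is an interior point of $K$. Choose $\eta>0$ such that the compact set
$K_\eta:=\conv\{\lambda a\mid-\eta\leq\lambda\leq1+\eta,\ a\in K\}$ lies in the interior of $L(G)$. Fix $m\geq2$ with
$k:=2m-2\geq n-1$.

The substitution \eqref{eq:F} turns $P$ and $\Pi$ into operators $\widehat P$ on $\bC^m\otimes\bC^{k+2}$ and
$\widehat\Pi$ on $\bC^m\otimes V$, where $V$ is complexified. The expectation values of $\widehat P$ in separable states
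lie in $[0,1]$, since $0\preceq P(p)\preceq\id$ on the sphere. The expectation value of $\widehat\Pi$ in any state equals
that of $\widehat P$ in the marginal on $\bC^m\otimes\bC^{k+2}$. By Lemma~\ref{lem:DPS}, the spectrum of $\widehat\Pi$ lies
in $[-\eta,1+\eta]$ if $N$ is large. Then $L(\widehat\Pi\otimes\Delta_1,\ldots,\widehat\Pi\otimes\Delta_n)\subset K_\eta$.
By the last assertion of Lemma~\ref{lem:local}, we can choose every block in the proof of Theorem~\ref{thm:sphere} so that
its image under \eqref{eq:F} has its joint numerical range in $L(G)$. This yields a tuple $F'$ on $\bC^m\otimes\bC^{d}$ with
\[
\Ls(F')=K,\qquad L(F')\subset L(G).
\]
Choose an integer $M\geq m$ with $L(G)\subset MK$. We extend $F'$ by zero to $\bC^M\otimes\bC^d$. Since $0\in K$, this changes
neither range.

Let $G$ act on $\bC^{d'}$, and let $\Phi$ be the projection onto a maximally entangled vector of $\bC^M\otimes\bC^M$. Consider
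$F'':=\Phi\otimes G$ on $\bC^M\otimes(\bC^M\otimes\bC^{d'})$. As $0\in L(G)$, we have $L(F'')=L(G)$. For every unit vector $x$
the matrix $\Phi[x]$ is $1/M$ times a projection. So \eqref{eq:union} shows $\Ls(F'')\subset\frac1ML(G)\subset K$. The direct
sum $F$ of $F'$ and $F''$, taken in the second factor, has $\Ls(F)=K$ and $L(F)=L(G)$.
\end{pf}

\section{Examples}\label{sec:examples}

The first example proves the lower bound of Theorem~\ref{thm:sharp}. The others compare our results with ordinary numerical
ranges and with projected spectrahedra.

\begin{exa}[Products of twisted cubics]\label{exa:cubic}
Let $\Gamma:=\{(s,s^2,s^3)\mid0\leq s\leq1\}$ and $K:=(\conv\Gamma)^k\subset\bR^{3k}$. Then $\ext K=\Gamma^k$ has dimension $k$.

We claim that a triple $A$ with $L(A)\subset\conv\Gamma$ has only finitely many points of $\Gamma$ in $L(A)$. For a polynomial
$q(\tau)=q_0+q_1\tau+q_2\tau^2+q_3\tau^3$ put
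\[
q\{A\}:=q_0\id+q_1A_1+q_2A_2+q_3A_3.
\]
This matrix is positive semi-definite if $q\geq0$ on $[0,1]$. Let a state $\rho$ be mapped to $(s,s^2,s^3)$. Then
$\tr(\rho\,q\{A\})=q(s)$. For $q=(\tau-s)^2$ and for $q=\tau(\tau-s)^2$, the range of $\rho$ therefore lies in the kernel of
$q\{A\}$.

That these two matrices have a common kernel vector is expressed by the vanishing of minors which are polynomials in $s$. If this
happens for infinitely many $s$, then it happens for $s=\ii$. Since
\[
(\tau+2\ii)(\tau-\ii)^2=\tau^3+3\tau-2\ii,
\]
the hermitian matrix $A_3+3A_1$ would then have the eigenvalue $2\ii$. This proves the claim.

Now let $K=\Ls(F)$ for a tuple $F$ on $\bC^m\otimes\bC^d$. By \eqref{eq:union}, every point of $\Gamma^k$ lies in some $L(F[x])$,
and $L(F[x])\subset K$. The claim, applied to each of the $k$ factors, shows that $L(F[x])\cap\Gamma^k$ is finite. So the
semialgebraic set
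\[
\{([x],a)\in\bC\bP^{m-1}\times\Gamma^k\mid a\in L(F[x])\}
\]
has finite fibers over $\bC\bP^{m-1}$ and projects onto $\Gamma^k$. Comparing real dimensions gives $k\leq2m-2$. The same argument
shows that the dimension of the sphere in Theorem~\ref{thm:sphere} cannot be lowered.
\end{exa}

\begin{exa}[The half-disk]
The set $\{z\in\bC\mid|z|\leq1,\ \operatorname{Re}z\geq0\}$ is not the numerical range of any matrix, see \cite[Section 3]{SWZ}. By
Theorem~\ref{thm:main} it is the product numerical range of a matrix on $\bC^2\otimes\bC^d$. The same is true of every non-empty compact
convex semialgebraic subset of the plane.
\end{exa}

\begin{exa}[Curves]
Let $K$ be the convex hull of a compact semialgebraic set of dimension one. Theorem~\ref{thm:sphere} with $k=1$ shows that $K$ is a
linear image of
\[
\mathcal T_d:=\conv\{(\rho,\zeta\rho)\mid\rho\text{ is a state on }\bC^d,\ \zeta\in\bC,\ |\zeta|=1\}
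\]
for some $d$. This set is the block Toeplitz spectrahedron
\[
\mathcal T_d=\Big\{(X,Y)\ \Big|\ \begin{pmatrix}X&Y^*\\Y&X\end{pmatrix}\succeq0,\ \tr X=1\Big\}.
\]
One inclusion is clear. For the other, write $Y=X^{1/2}CX^{1/2}$ with a contraction $C$, express $C$ as a convex combination of unitary
matrices, and use their spectral decompositions.

So for compact curves we recover Scheiderer's theorem \cite{SchCurves} that the convex hull is a projected spectrahedron. Moreover, the
spectrahedron can always be taken from the single sequence $\mathcal T_1,\mathcal T_2,\ldots$, with no further linear constraints.
\end{exa}

\begin{exa}[Surfaces]
By Theorem~\ref{thm:sharp}, the convex hull of every compact semialgebraic surface, in any $\bR^n$, is a linear image of the separable
states on $\bC^2\otimes\bC^d$ for some $d$. Some of these convex hulls are not projected spectrahedra \cite{SchShadows}. Hence, for large
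$d$, neither is the set of separable states on $\bC^2\otimes\bC^d$. Fawzi \cite{Fawzi} proved by a different argument that this is so for
all $d\geq4$.
\end{exa}

\end{document}
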